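\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\def\P{{\mathbb P}}

\begin{document}

\title[A short proof of the lattice R\'enyi CLT]{A short proof of the central limit theorem in R\'enyi divergence for lattice random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be the normalized sum of $n$ independent copies of a standardized lattice random variable, and let $Z_n$ be the standard Gaussian quantized on the lattice of $S_n$. Fu and Li (arXiv:2608.16144) characterized the convergence $D_\alpha(S_n\|Z_n)\to0$ in R\'enyi divergence of order $1<\alpha\le\infty$, and for finite $\alpha$ they expanded the divergence in powers of $1/n$. We give short proofs of these results in full.

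For finite $\alpha$, both the tail estimate and the necessity of the sub-Gaussian condition come from one elementary two-sided inequality for the Laplace transform. For $\alpha=\infty$, a compactness argument gives more than the known criterion: it identifies the limit of $D_\infty(S_n\|Z_n)$, whether or not this limit is zero.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and preliminary tools}

\section{Introduction}

\subsection{Background}

Let $X$ be a random variable with $\E X=0$ and $\E X^2=1$, let $X_1,X_2,\dots$ be independent copies of it, and put
$$
S_n=\frac{X_1+\cdots+X_n}{\sqrt n}.
$$
The study of the central limit theorem (CLT) through entropy goes back to Linnik \cite{Lin59}. Barron \cite{Bar86} proved that the relative entropy of $S_n$ with respect to the standard Gaussian law tends to zero once it is finite. R\'enyi divergences of order $\alpha>1$ also detect large deviations, and their convergence requires a sub-Gaussian bound on $X$. For distributions with densities, the exact conditions were found by Bobkov, Chistyakov and G\"otze \cite{BCG19} when $\alpha<\infty$, and by Bobkov and G\"otze \cite{BG25a,BG25b} when $\alpha=\infty$.

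Throughout this paper $X$ takes values in a lattice $a+h\Z$, and $h>0$ is its \emph{maximal span}, the largest step for which this is possible. Then $S_n$ takes values in
$$
\cL_n=a\sqrt n+\delta_n\Z,\qquad \delta_n=h/\sqrt n.
$$
Let $\varphi$ be the standard Gaussian density. For $x\in\cL_n$ write
$$
p_n(x)=\P(S_n=x),\qquad q_n(x)=\delta_n\varphi(x).
$$
The \emph{quantized Gaussian} $Z_n$ is the random variable on $\cL_n$ whose law is proportional to $q_n$. The divergences of order $1<\alpha<\infty$ and of infinite order are
\begin{align*}
D_\alpha(S_n\|Z_n)&=\frac1{\alpha-1}\log\sum_{x\in\cL_n}\frac{p_n(x)^\alpha}{\P(Z_n=x)^{\alpha-1}},\\
D_\infty(S_n\|Z_n)&=\log\sup_{x\in\cL_n}\frac{p_n(x)}{\P(Z_n=x)}.
\end{align*}
Relative entropy in this setting was treated by Takano \cite{Tak87} and by Gavalakis and Kontoyiannis \cite{GK24}. The orders $1<\alpha\le\infty$ were settled by Fu and Li \cite{FL26}. Our purpose is to give simpler proofs of their theorems.

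\subsection{Main results}

Put
$$
L(t)=\E e^{tX},\qquad A(t)=\frac{t^2}{2}-\log L(t).
$$
The first three statements are Theorems 1.1--1.3 of \cite{FL26}. The principal one concerns finite orders.

\begin{thm}[Fu--Li]\label{thm:finite}
Fix $1<\alpha<\infty$ and put $\beta=\alpha/(\alpha-1)$. For $D_\alpha(S_n\|Z_n)\to0$ it is necessary and sufficient that
\begin{enumerate}
\item $D_\alpha(S_{n_0}\|Z_{n_0})$ is finite for at least one $n_0\ge1$, and
\item $L(t)<e^{\beta t^2/2}$ for every real $t\ne0$.
\end{enumerate}
In that case there are polynomials $b_1,b_2,\dots$ in the cumulants of $X$ such that, for each integer $s\ge3$,
\begin{equation}\label{eq:expansion}
D_\alpha(S_n\|Z_n)=\frac1{\alpha-1}\sum_{j=1}^{\lfloor s/2-1\rfloor}b_jn^{-j}+o\big(n^{-(s-2)/2}\big).
\end{equation}
\end{thm}

In the next two theorems, a limit as $A(t)\to0$ is a limit along every real sequence $(t_j)$ with $A(t_j)\to0$.

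\begin{thm}[Fu--Li]\label{thm:infinite}
For $D_\infty(S_n\|Z_n)\to0$ it is necessary and sufficient that the following three conditions hold:
\begin{gather}
L(t)\le e^{t^2/2}\quad\text{for every }t\in\R;\tag{SG}\label{SG}\\
\lim_{A(t)\to0}(A''(t))_+=0;\tag{C}\label{C}\\
\inf_{\delta>0}\ \sup_{A(t)\le\delta}\ \sup_{\eta\le|u|\le\pi/h}\frac{|L(t+iu)|}{L(t)}<1\quad\text{for every }\eta\in(0,\pi/h).\tag{US}\label{US}
\end{gather}
\end{thm}

The uniform separation condition \eqref{US} does not follow from the other two.

\begin{thm}[Fu--Li]\label{thm:example}
One can choose $X$ symmetric, with variance one and $h=1$, so that $L(t)<e^{t^2/2}$ for $t\ne0$ and $A''(t)\to0$ as $A(t)\to0$, while the double supremum in \eqref{US} equals $1$ for all $\eta\in(0,\pi)$ and $\delta>0$, and
$$
\liminf_{n\to\infty}D_\infty(S_n\|Z_n)\ge\log2.
$$
\end{thm}

We deduce Theorems \ref{thm:infinite} and \ref{thm:example} from a formula for the limit, which appears to be new. Assume \eqref{SG}, and let $Y_t$ be the exponential tilt of $X$ shifted by $-t$:
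$$
\P(Y_t=x-t)=\frac{e^{tx}}{L(t)}\,\P(X=x).
$$
Let $\cM$ be the set of all limits in law of sequences $Y_{t_j}$ with $A(t_j)\to0$. It contains $Y_0=X$. By Lemma \ref{lem:compact} below, each $Y\in\cM$ has standard deviation $\sigma(Y)\le1$, and is either constant or a lattice variable of maximal span $d(Y)h$ for a positive integer $d(Y)$. For constant $Y$ we read $d(Y)/\sigma(Y)$ as $\infty$.

\begin{thm}\label{thm:limit}
Under \eqref{SG},
$$
\lim_{n\to\infty}D_\infty(S_n\|Z_n)=\log\sup_{Y\in\cM}\frac{d(Y)}{\sigma(Y)}\in[0,\infty].
$$
\end{thm}

\subsection{Proof strategies}

\subsubsection{Proof strategy of Theorem \ref{thm:finite}}
We must decide when the weights $w_n=p_n^\alpha q_n^{1-\alpha}$ have total mass tending to one. Let $\psi(t)=L(t)e^{-\beta t^2/2}$. Completing a square shows that $\psi^n$ is, after rescaling, the convolution of $w_n^{1/\alpha}$ with a Gaussian kernel. A sum of nonnegative terms dominates each term, so $\psi$ controls $w_n$. By H\"older's inequality, $w_n$ in turn controls $\psi$. This is Lemma \ref{lem:key}.

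For sufficiency we pass from $w_{n_0}$ to $\psi$ and back to $w_n$. The passage loses a power of $n$, which is harmless for $|x|$ beyond a large multiple of $\sqrt{\log n}$. The classical local limit theorem covers the remaining $x$. For necessity, convergence of the divergence leaves $w_n$ with vanishing mass at distance of order $\sqrt n$. The same lemma then gives $\psi(t)^n\to0$ for $t\ne0$, which is the strict inequality (2).

\subsubsection{Proof strategy of Theorems \ref{thm:infinite} and \ref{thm:limit}}
The supremum of $p_n/q_n$ equals the supremum over $t$ of $e^{-nA(t)}$ times the normalized largest atom of a sum of $n$ copies of $Y_t$. Only values of $t$ with small $A(t)$ matter, and the corresponding laws form a relatively compact family. For a limit law $Y$, the normalized largest atom tends to $d(Y)/\sigma(Y)$. Condition \eqref{C} says that $\sigma=1$ on $\cM$, and \eqref{US} says that $d=1$ on $\cM$.

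\subsection{Comparison with related works}

\subsubsection{Finite order}
The division into bulk and tail, the function $\psi$, and the treatment of the bulk by an Edgeworth expansion are taken from \cite{BCG19,FL26}. So is the idea of bounding $L$ by H\"older's inequality. Gaussian smoothing of $w_n^{1/\alpha}$ appears in Section 5 of both papers. Our proof differs from that of \cite{FL26} in three places.
\begin{enumerate}
\item The pointwise bound on $p_n$ in \cite[Section 6]{FL26} uses a contour shift, Plancherel's theorem and the Hausdorff--Young inequality, with separate cases $\alpha\le2$ and $\alpha>2$. We use only Chernoff's bound for a single atom. Fu and Li record this bound for $\alpha=\infty$ in their Remark 1.4, to show that $D_\infty$ is finite.
\item The decay and integrability of $\psi$ occupy \cite[Sections 4 and 5]{FL26}, and the latter rests on a critical Gaussian moment of further convolutions. We obtain what is needed from one application of H\"older's inequality at level $n_0$, and we treat the tail as one region instead of three.
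\item For necessity, \cite{FL26} first proves $\psi\le1$ and then excludes equality by a stability theorem for H\"older's inequality and three total variation estimates. We obtain $\psi<1$ directly.
\end{enumerate}

\subsubsection{Infinite order}
Exponential tilting was brought to this problem by Bobkov and G\"otze. Identity \eqref{eq:atom} is a lattice form of their relations between the density ratio and the maximum of a tilted density \cite[Sections 3 and 4]{BG25a}, and \eqref{eq:tilt} is a variant of the bound in \cite[Section 3]{BG25b}. Fu and Li \cite[Remark 10.4]{FL26} observed that concentration of the tilts on a sublattice of index $d$ forces a divergence of at least $\log d$ in the limit. What we add is the passage to limit laws. It replaces both the uniform asymptotic formula and the cosine test of \cite[Sections 9--12]{FL26}, and it yields matching upper and lower bounds. The example in Section \ref{sec:example} is theirs, with parameters changed to avoid numerical estimates.

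No result of these papers is used below. Apart from textbook facts, the only input is Proposition \ref{prop:llt}. It is a weaker form of the local limit theorem quoted in \cite{FL26}, and it gives no control of the tail of $w_n$.

\subsection{Notations}
\begin{itemize}
\item Sums and suprema over $x$ run over $\cL_n$ unless stated otherwise.
\item For $1<\alpha<\infty$: $\beta=\alpha/(\alpha-1)$, $\kappa=(\alpha-1)/4$ and $\psi(t)=L(t)e^{-\beta t^2/2}$.
\item The weights, their total mass, and the supremum ratio:
$$
w_n(x)=\frac{p_n(x)^\alpha}{q_n(x)^{\alpha-1}},\qquad W_n=\sum_xw_n(x),\qquad\Gamma_n=\sup_x\frac{p_n(x)}{q_n(x)}.
$$
\item $\gamma_j$ is the $j$-th cumulant of $X$, and $\Rightarrow$ denotes convergence in law.
\item $C$ and $c$ are positive constants that may change from line to line. They depend only on fixed data such as $\alpha$, $n_0$ and the law of $X$.
\end{itemize}

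\section{Preliminaries}

\subsection{Gaussian sums}
Comparison with an integral on each half-line gives, for $\theta,\delta>0$ and $b\in\R$,
\begin{equation}\label{eq:gauss}
\sum_{x\in b+\delta\Z}e^{-\theta x^2}\le2+\frac1\delta\sqrt{\frac\pi\theta}.
\end{equation}
For every polynomial $R$ and every $N$ we also have
\begin{equation}\label{eq:poisson}
\sum_xR(x)q_n(x)=\int_\R R\varphi\,dx+O(n^{-N}).
\end{equation}
Indeed, by Poisson summation the error is at most $\sum_{k\ne0}|\widehat{R\varphi}(2\pi k/\delta_n)|$, and $\widehat{R\varphi}$ decays faster than any power. The case $R=1$ shows that, for every $N$,
\begin{equation}\label{eq:reduction}
D_\alpha(S_n\|Z_n)=\frac{\log W_n}{\alpha-1}+O(n^{-N}),\qquad D_\infty(S_n\|Z_n)=\log\Gamma_n+O(n^{-N}).
\end{equation}

\subsection{The local limit theorem}
The following expansion is due to Esseen. See \cite[Chapter VII]{Pet75} or \cite[Theorem 22.1]{BR10}.

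\begin{prop}\label{prop:llt}
Let $X$ have mean zero, variance one, maximal span $h$, and finite moments of all orders. For each integer $N\ge0$, uniformly in $x\in\cL_n$,
$$
\frac{p_n(x)}{\delta_n}=\varphi(x)\sum_{j=0}^NQ_j(x)n^{-j/2}+o(n^{-N/2}).
$$
Here $Q_0=1$, $Q_1(x)=\gamma_3(x^3-3x)/6$, and in general $Q_j$ is a universal polynomial in $x,\gamma_3,\dots,\gamma_{j+2}$ with $Q_j(-x)=(-1)^jQ_j(x)$.
\end{prop}

\part{R\'enyi divergence of finite order}

\section{Sub-Gaussianity and tail estimates}

We first compare $w_n$ with $\psi$ in both directions. No finiteness is assumed in this lemma.

\begin{lem}\label{lem:key}
There is a constant $C=C(\alpha,h)$ such that, for all $n\ge1$,
\begin{alignat}{2}
w_n(y)&\le Cn^{(\alpha-1)/2}\,\psi\Big(\frac{y}{\beta\sqrt n}\Big)^{\alpha n},&\qquad&y\in\cL_n,\label{eq:key1}\\
\psi\Big(\frac{y}{\beta\sqrt n}\Big)^{\alpha n}&\le C\sum_xw_n(x)e^{-\kappa(x-y)^2},&&y\in\R.\label{eq:key2}
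\end{alignat}
\end{lem}

\begin{proof}
We have $p_n=w_n^{1/\alpha}q_n^{1/\beta}$ and $\varphi(x)e^{xy-y^2/2}=\varphi(x-y)$. Hence, by independence,
$$
\psi\Big(\frac{y}{\beta\sqrt n}\Big)^n=\sum_xp_n(x)e^{(xy-y^2/2)/\beta}=\sum_xw_n(x)^{1/\alpha}\big(\delta_n\varphi(x-y)\big)^{1/\beta}.
$$
Keeping only the term $x=y$ and using $\alpha/\beta=\alpha-1$ gives \eqref{eq:key1}. Next, split $\varphi^{1/\beta}$ into two equal factors. By H\"older's inequality, the $\alpha$-th power of the last sum is at most
$$
\Big(\sum_xw_n(x)\varphi(x-y)^{(\alpha-1)/2}\Big)\Big(\delta_n\sum_x\varphi(x-y)^{1/2}\Big)^{\alpha-1}.
$$
By \eqref{eq:gauss} the second factor is at most $(2h+2\sqrt\pi)^{\alpha-1}$. This gives \eqref{eq:key2}.
\end{proof}

\begin{prop}\label{prop:tail}
Assume conditions (1) and (2) of Theorem \ref{thm:finite}. For $n\ge2n_0$ and $0\le M\le\sqrt n$,
$$
\sum_{|x|>M}w_n(x)\le Cn^{(\alpha+1)/2}e^{-cM^2}.
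$$
\end{prop}

\begin{proof}
Write $m=n_0$, so that $W_m<\infty$. At level $m$, inequality \eqref{eq:key2} reads
\begin{equation}\label{eq:levelm}
\psi(t)^{\alpha m}\le C\sum_{z\in\cL_m}w_m(z)e^{-\kappa(z-\beta\sqrt m\,t)^2}.
\end{equation}
The points $t_x=x/(\beta\sqrt n)$, $x\in\cL_n$, form a progression of step $h/(\beta n)$. Summing \eqref{eq:levelm} over them and using \eqref{eq:gauss} for each $z$, we get
\begin{equation}\label{eq:sumpsi}
\sum_x\psi(t_x)^{\alpha m}\le Cn.
\end{equation}
By dominated convergence, \eqref{eq:levelm} also shows that $\psi(t)\to0$ as $|t|\to\infty$. Moreover $\psi$ is continuous, $\psi(t)<1$ for $t\ne0$, and $\log\psi(t)\sim-(\beta-1)t^2/2$ as $t\to0$. Together these facts give
$$
\psi(t)\le e^{-c\min(t^2,1)},\qquad t\in\R.
$$
If $|x|>M$, then $\min(t_x^2,1)\ge M^2/(\beta^2n)$. Since $n-m\ge n/2$, it follows that $\psi(t_x)^{\alpha n}\le e^{-cM^2}\psi(t_x)^{\alpha m}$. Insert this in \eqref{eq:key1} and sum by means of \eqref{eq:sumpsi}.
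\end{proof}

\section{Bulk estimate}

Suppose that all moments of $X$ are finite. Define polynomials $R_j$ by the identity of formal power series
$$
\Big(\sum_{j\ge0}Q_j(x)z^j\Big)^\alpha=\sum_{j\ge0}R_j(x)z^j,
$$
and put $c_j=\int_\R R_{2j}\varphi\,dx$. Then $c_0=1$, and each $c_j$ is a polynomial in the cumulants of $X$. The left side is invariant under $(x,z)\mapsto(-x,-z)$, so $R_j$ is odd when $j$ is odd.

\begin{prop}\label{prop:bulk}
Let $r\ge1$ and $\lambda>2r$ be integers, and put $M_n=\sqrt{\lambda\log n}$. Then
$$
\sum_{|x|\le M_n}w_n(x)=\sum_{0\le j\le r/2}c_jn^{-j}+o(n^{-r/2}).
$$
\end{prop}

\begin{proof}
On $|x|\le M_n$ we have $1/\varphi(x)=O(n^{\lambda/2})$, and any fixed polynomial is at most a power of $\log n$ in size. In particular, a polynomial times $n^{-j/2}$ is $o(n^{-r/2})$ there when $j>r$. Proposition \ref{prop:llt} with $N=r+\lambda$ therefore gives, uniformly on this range,
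$$
\frac{p_n(x)}{q_n(x)}=1+\xi,\qquad\xi=\sum_{j=1}^rQ_j(x)n^{-j/2}+o(n^{-r/2}).
$$
As $|\xi|^{r+1}=o(n^{-r/2})$, Taylor's formula for $(1+\xi)^\alpha$ yields
$$
w_n(x)=q_n(x)\Big(\sum_{j=0}^rR_j(x)n^{-j/2}+o(n^{-r/2})\Big).
$$
Now sum over $|x|\le M_n$. For $|x|>M_n$ we have $|R_j(x)|\varphi(x)\le Cn^{-\lambda/4}e^{-x^2/8}$. Hence \eqref{eq:gauss} and \eqref{eq:poisson} give
$$
\sum_{|x|\le M_n}R_j(x)q_n(x)=\int_\R R_j\varphi\,dx+O(n^{-\lambda/4}).
$$
The error is $o(n^{-r/2})$, and the integral vanishes for odd $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

\subsection{Sufficiency}

\begin{proof}
By (2), all moments of $X$ are finite. Given $s\ge3$, put $r=s-2$. With $c$ as in Proposition \ref{prop:tail}, choose an integer $\lambda>2r$ such that $c\lambda>(\alpha+1+r)/2$. The points $|x|>M_n$ then contribute $o(n^{-r/2})$ to $W_n$, and Proposition \ref{prop:bulk} gives
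$$
W_n=1+\sum_{1\le j\le r/2}c_jn^{-j}+o(n^{-r/2}).
$$
Define $b_j$ by the formal identity $\sum_{j\ge1}b_jz^j=\log(1+\sum_{j\ge1}c_jz^j)$. These are again polynomials in the cumulants. Taking logarithms and using \eqref{eq:reduction}, we obtain \eqref{eq:expansion}. In particular $D_\alpha(S_n\|Z_n)\to0$.
\end{proof}

\subsection{Necessity}

\begin{proof}
Suppose that $D_\alpha(S_n\|Z_n)\to0$. Then (1) holds, and $W_n\to1$ by \eqref{eq:reduction}. Fix $t\ne0$, and put $y=\beta t\sqrt n$ and $M=|y|/2$. The tangent line inequality $v^\alpha\ge\alpha v-(\alpha-1)$ for $v\ge0$ gives $w_n\ge\alpha p_n-(\alpha-1)q_n$. So, by Chebyshev's inequality,
$$
\sum_{|x|\le M}w_n(x)\ge\alpha(1-M^{-2})-(\alpha-1)\sum_xq_n(x)\longrightarrow1.
$$
Thus $\sum_{|x|>M}w_n(x)\to0$. Since $|x-y|\ge M$ for $|x|\le M$, inequality \eqref{eq:key2} gives
$$
\psi(t)^{\alpha n}\le CW_ne^{-\kappa M^2}+C\sum_{|x|>M}w_n(x)\longrightarrow0.
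$$
Hence $\psi(t)<1$, which is (2).
\end{proof}

\begin{rmk}
The first coefficients are $b_1=c_1=\alpha(\alpha-1)\gamma_3^2/12$ and $b_2=c_2-c_1^2/2$. The numbers called $b_j$ in \cite[Proposition 7.2]{FL26} are our $c_j$, the coefficients before the logarithm is taken.
\end{rmk}

\part{R\'enyi divergence of infinite order}

\section{Limits of tilted distributions}

In this section and the next we assume \eqref{SG}, that is, $A\ge0$. For a random variable $Y$ put $F_Y(u)=|\E e^{iuY}|^2$. This is the characteristic function of $Y-Y'$, where $Y'$ is an independent copy of $Y$. The definition of $Y_t$ gives
$$
F_{Y_t}(u)=\frac{|L(t+iu)|^2}{L(t)^2},\qquad\Var(Y_t)=1-A''(t),
$$
and, for all real $s$,
\begin{equation}\label{eq:tilt}
\E e^{sY_t}=e^{s^2/2+A(t)-A(t+s)}\le e^{s^2/2+A(t)}.
\end{equation}

\begin{lem}\label{lem:compact}
If $A(t_j)\to0$, then $(Y_{t_j})$ has a subsequence that converges in law. If in addition $Y_{t_j}\Rightarrow Y$, then:
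\begin{enumerate}
\item $F_{Y_{t_j}}\to F_Y$ and $F''_{Y_{t_j}}\to F''_Y$ uniformly on $\R$;
\item $\sigma(Y)\le1$ and $A''(t_j)\to1-\sigma(Y)^2$;
\item either $Y$ is constant, or it has maximal span $dh$ for a positive integer $d$, and then $F_Y(u)=1$ exactly for $u\in\frac{2\pi}{dh}\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:tilt}, $\E e^{|Y_{t_j}|}$ is bounded, so the sequence is tight. Let $Y_{t_j}\Rightarrow Y$. The differences $Y_{t_j}-Y'_{t_j}$ take values in $h\Z$, and hence so does $Y-Y'$. Their masses at $z\in h\Z$ converge and are at most $Ce^{-|z|}$. Dominated convergence in the Fourier series gives (1).

Evaluating the second derivatives at $u=0$ shows that the variances converge. Fatou's lemma and \eqref{eq:tilt} give $\E e^{sY}\le e^{s^2/2}$. So $Y$ has all moments, and expansion at $s=0$ gives $\E Y=0$ and $\E Y^2\le1$. This proves (2).

Since $Y-Y'\in h\Z$, the variable $Y$ lives on a coset of $h\Z$. If it is not constant, the atoms of $Y-Y'$ generate a subgroup $dh\Z$ with $d\ge1$, which proves (3).
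\end{proof}

\begin{lem}\label{lem:conditions}
Condition \eqref{C} holds if and only if $\sigma(Y)=1$ for all $Y\in\cM$. Condition \eqref{US} holds if and only if every $Y\in\cM$ is nonconstant and has $d(Y)=1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:compact}, the limit points of $A''(t)$ as $A(t)\to0$ are exactly the nonnegative numbers $1-\sigma(Y)^2$, $Y\in\cM$. This proves the first claim.

Condition \eqref{US} fails exactly when $F_{Y_{t_j}}(u_j)\to1$ for some sequences with $A(t_j)\to0$ and $u_j\in[\eta,\pi/h]$, where $\eta>0$. By compactness and Lemma \ref{lem:compact}(1), this happens exactly when $F_Y(u)=1$ for some $Y\in\cM$ and $u\in(0,\pi/h]$. By Lemma \ref{lem:compact}(3), such a $u$ exists exactly when $Y$ is constant or $d(Y)\ge2$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}

Put $\Lambda=\sup_{Y\in\cM}d(Y)/\sigma(Y)\ge1$. By \eqref{eq:reduction} we must show that $\Gamma_n\to\Lambda$. For a discrete variable $Y$ with independent copies $Y^{(1)},Y^{(2)},\dots$, define the normalized largest atom
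$$
\mu_n(Y)=\frac{\sqrt{2\pi n}}{h}\max_{y\in\R}\P\big(Y^{(1)}+\cdots+Y^{(n)}=y\big).
$$
A sum of $n$ independent copies of $Y_t$ equals $\sqrt n\,x-nt$ with probability $p_n(x)e^{t\sqrt n\,x}/L(t)^n$. Therefore
\begin{equation}\label{eq:atom}
\sup_{t\in\R}e^{-nA(t)}\mu_n(Y_t)=\sup_{t\in\R}\,\sup_x\frac{p_n(x)}{q_n(x)}e^{-(x-t\sqrt n)^2/2}=\Gamma_n.
\end{equation}

\subsection{Lower bound}

\begin{proof}
Let $Y_{t_j}\Rightarrow Y$ with $A(t_j)\to0$, and fix $n$. An open interval of length $h$ contains at most one atom of the sum of $n$ copies of $Y_{t_j}$. The portmanteau theorem thus gives $\liminf_j\mu_n(Y_{t_j})\ge\mu_n(Y)$, and \eqref{eq:atom} gives $\Gamma_n\ge\mu_n(Y)$.

If $Y$ is constant, then $\mu_n(Y)\to\infty$. Otherwise Proposition \ref{prop:llt} with $N=0$, applied to $Y/\sigma(Y)$, gives $\mu_n(Y)\to d(Y)/\sigma(Y)$. Hence $\liminf_n\Gamma_n\ge\Lambda$.
\end{proof}

\subsection{Upper bound}

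\begin{proof}
We may assume $\Lambda<\infty$, so that no member of $\cM$ is constant. Since $\mu_n\le\sqrt{2\pi n}/h$, the supremum in \eqref{eq:atom} is finite, and we can choose $t_n$ with
$$
\Gamma_n-1/n\le e^{-nA(t_n)}\mu_n(Y_{t_n})\le\mu_n(Y_{t_n}).
$$
As $\liminf_n\Gamma_n\ge1$, this forces $e^{nA(t_n)}=O(\sqrt n)$, so $A(t_n)\to0$. Pass to a subsequence along which $\Gamma_n$ tends to its upper limit and $Y_{t_n}\Rightarrow Y\in\cM$. Write $F_n=F_{Y_{t_n}}$, $d=d(Y)$ and $\sigma=\sigma(Y)$. Fourier inversion on the circle $\mathbb T=\R/\frac{2\pi}{h}\Z$ gives
$$
\mu_n(Y_{t_n})\le\sqrt{\frac n{2\pi}}\int_{\mathbb T}F_n(u)^{n/2}\,du.
$$

The function $F_Y$ equals $1$ at exactly $d$ points of $\mathbb T$, and by periodicity $F_Y''=-2\sigma^2$ at each of them. Fix $0<\tau<\sigma$, and take disjoint closed arcs centered at these points on which $F_Y''<-2\tau^2$. By Lemma \ref{lem:compact}(1) there is $\rho<1$ such that, for large $n$, we have $F_n''\le-2\tau^2$ on the arcs and $F_n\le\rho$ elsewhere.

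Let $u_*$ maximize $F_n$ on one arc, viewed as an interval. On that arc $F_n'(u_*)(u-u_*)\le0$, so Taylor's formula gives
$$
F_n(u)\le1-\tau^2(u-u_*)^2\le e^{-\tau^2(u-u_*)^2}.
$$
Each arc therefore contributes at most $\tau^{-1}\sqrt{2\pi/n}$ to the integral, and
$$
\mu_n(Y_{t_n})\le d/\tau+O(\sqrt n\,\rho^{n/2}).
$$
Letting $n\to\infty$ and then $\tau\uparrow\sigma$, we obtain $\limsup_n\Gamma_n\le d/\sigma\le\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}

\subsection{Sufficiency}

\begin{proof}
Under the three conditions, Lemma \ref{lem:conditions} gives $d=\sigma=1$ on $\cM$. The limit in Theorem \ref{thm:limit} is then zero.
\end{proof}

\subsection{Necessity}

\begin{proof}
Suppose that $D_\infty(S_n\|Z_n)\to0$, so that $\Gamma_n\to1$. From $p_n\le\Gamma_nq_n$ and \eqref{eq:gauss},
$$
\big(L(t)e^{-t^2/2}\big)^n\le\Gamma_n\,\delta_n\sum_x\varphi(x-t\sqrt n)=O(1).
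$$
This proves \eqref{SG}. Theorem \ref{thm:limit} now gives $d/\sigma\le1$ on $\cM$. Since $d\ge1\ge\sigma$, both equal $1$, and Lemma \ref{lem:conditions} gives \eqref{C} and \eqref{US}.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

\subsection{Construction of the distribution}
We adapt the construction of \cite[Section 13]{FL26}. Let $J$ be a large integer and $B=\{\pm2^j:j\ge J\}$. For $b\in B$ put $\omega_b=1-1/|b|$ and
$$
\P(X=x)=\tfrac12\,\omega_b\,e^{(1-x^2)/2},\qquad x=b\pm1.
$$
Let $r$ be the total mass of these atoms and $v$ their second moment. Then $0<r<v$, and $v\to0$ as $J\to\infty$. Give mass $v-r$ to $0$ and mass $(1-v)/2$ to each of $\pm1$. The resulting $X$ is symmetric, with variance one and maximal span one.

Let $g(t)=e^{-t^2/2}\cosh t$. This function is even, decreases strictly on $[0,\infty)$, and equals $1-t^4/12+O(t^6)$ near zero. Completing squares gives
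$$
\Psi(t):=e^{-A(t)}=(1-v)g(t)+(v-r)e^{-t^2/2}+\sum_{b\in B}\omega_b\,g(t-b).
$$
The first two terms add up to at most $g(t)$.

\subsection{Strict sub-Gaussian inequality}

\begin{proof}
As $J\to\infty$, the fourth derivative $\Psi^{(4)}$ tends to $g^{(4)}$ uniformly on $[-1,1]$. Since $g^{(4)}(0)<0$, there is $\varepsilon>0$ such that $\Psi^{(4)}<0$ on $[-\varepsilon,\varepsilon]$ for all large $J$. Also $\Psi(0)=1$, and the first three derivatives of $\Psi$ vanish at $0$. Hence $\Psi(t)<1$ for $0<|t|\le\varepsilon$.

From $g(t)\le e^{1-t^2/4}$ and \eqref{eq:gauss}, the sum of $g(t-k)$ over integers $k$ with $|t-k|\ge T$ is at most $Ce^{-T^2/8}$, where $C$ is absolute. Given $|t|>\varepsilon$, let $b$ be a point of $B\cup\{0\}$ nearest to $t$. If $b=0$, the other points are at distance at least $2^{J-1}$ from $t$, so $\Psi(t)\le g(\varepsilon)+Ce^{-4^J/32}<1$ for large $J$. If $b\ne0$, they are at distance at least $|b|/4$, so for large $J$
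\begin{equation}\label{eq:peak}
0\le\Psi(t)-\omega_b\,g(t-b)\le Ce^{-b^2/128}<1/|b|.
\end{equation}
Again $\Psi(t)<1$. We fix such a $J$.
\end{proof}

\subsection{Curvature, separation and the divergence}

\begin{proof}
We determine $\cM$. Let $\Psi(t_j)\to1$. After passing to a subsequence, either $t_j\to0$, in which case $Y_{t_j}\Rightarrow X$, or $|t_j|\to\infty$. In the second case let $k_j\in B$ be nearest to $t_j$. By \eqref{eq:peak}, $g(t_j-k_j)\to1$, so $t_j-k_j\to0$. For $x=k_j\pm1$ we then have
$$
\P(Y_{t_j}=x-t_j)=\frac{\omega_{k_j}}{2\Psi(t_j)}\,e^{(1-(x-t_j)^2)/2}\longrightarrow\frac12.
$$
Thus $Y_{t_j}\Rightarrow U$, where $U$ is uniform on $\{-1,1\}$. This case does occur, for $t_j=2^j$. Hence $\cM$ consists of the laws of $X$ and $U$.

Both laws have variance one, so $A''(t)\to0$ as $A(t)\to0$ by Lemma \ref{lem:compact}. Since $F_U(\pi)=1$, the same lemma gives $|L(2^j+i\pi)|/L(2^j)\to1$. As $A(2^j)\to0$, the double supremum in \eqref{US} always equals $1$. Finally $d(X)=1$ and $d(U)=2$, so Theorem \ref{thm:limit} gives $D_\infty(S_n\|Z_n)\to\log2$.
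\end{proof}

\end{document}
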